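\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Kp}{\mathbb{K}}
\newcommand{\Lp}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Cbul}{C^{[\bullet]}}
\newcommand{\Cinf}{C^{[\infty]}}
\newcommand{\Abar}{\overline{A}}

\newtheorem{introthm}{Theorem}
\numberwithin{equation}{section}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rems}[subsection]{Remarks}

\let\geq=\geqslant
\let\leq=\leqslant

\begin{document}

\title[Cycles on relative symmetric powers: a short proof]{A short proof of the Moonen--Polishchuk theorem on the Chow homology of relative symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}


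\begin{abstract}
Let $C/S$ be a pointed family of smooth projective curves with Jacobian~$J$. Moonen and Polishchuk showed that the integral Chow groups of the symmetric powers of~$C$, with the Pontryagin product, form the ring $\CH_*(J/S)[t]\langle u\rangle$. We give a short proof. An isomorphism is defined by a single formula, and it is bijective by the projective bundle theorem and one unipotent change of variables. The algebra of operators on which the original proof rests is not needed. We then recover both isomorphisms of Moonen and Polishchuk, together with their descriptions of the image of $\CH_*(J/S)$ and of the partial derivatives.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents


\section*{Introduction}

Let $C \to S$ be a family of smooth projective curves of genus~$g$ with a section~$p_0$, where $S$ is a smooth quasi-projective variety over an arbitrary field. Write $J$ for the relative Jacobian, $C^{[n]}$ for the relative symmetric powers, and $\psi \in \CH^1(S)$ for the restriction to~$p_0$ of the relative canonical class. Under the Pontryagin product, the integral Chow groups
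$$
A := \CH_*(\Cbul/S) = \bigoplus_{n \geq 0} A_n\, ,\quad A_n := \CH_*(C^{[n]}/S)\, ,
\qquad\text{and}\qquad B := \CH_*(J/S)
$$
are commutative $\CH(S)$-algebras. The Abel--Jacobi map $\sigma \colon D \mapsto \OO(D - \deg(D)\, p_0)$ induces a homomorphism $\sigma_* \colon A \to B$.
\medskip

\noindent
{\bf The theorem.} The central result of Moonen and Polishchuk \cite[Thm.~1]{MP} says that $A$ is obtained from~$B$ by adjoining one polynomial variable and one divided power (PD) variable. We prove this by writing down a map out of~$A$.

Let $\alpha_{l,m} \colon C^{[l]} \times_S C^{[m]} \to C^{[l+m]}$ be addition of divisors. Let $i \colon C^{[n-1]} \to C^{[n]}$ be addition of~$p_0$, and let $R_n \subset C^{[n]}$ be its image. On~$A$ we have the pull-back~$i^*$, and three more operators given for $a \in A_n$ by
$$
P^{[m]}(a) := \pr_{2,*}\, \alpha_{m,n-m}^*(a) \in A_{n-m}\, ,\qquad
N(a) := na\, ,\qquad
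\xi(a) := \bigl([R_n] + n\psi\bigr) \cap a\, .
$$
Here $R_0 = \emptyset$, and $A_n = 0$ for $n<0$. We call the $P^{[m]}$ the \emph{transfers}, and we put $P := P^{[1]}$. In the notation of~\cite{MP}, $P^{[m]} = P_{0,1}(C)^{[m]}$, $i^* = P_{0,1}([p_0])$ and $N = P_{1,1}(C)$.

\begin{introthm}\label{Thm1}
The map
$$
\Phi \colon A \to B[z]\langle x\rangle\, ,\qquad
\Phi(a) := \sum_{m,k \geq 0} \sigma_*\bigl(\xi^k P^{[m]}(a)\bigr)\, z^m x^{[k]}\, ,
$$
is an isomorphism of $\CH(S)$-algebras.
\end{introthm}

The full statement in~\cite{MP} is more precise: the variables can be taken to be the classes $[p_0]$ and $[C^{[m]}]$, and $B$ is embedded in~$A$ in two specified ways. We prove this too. Put
$$
A' := \bigcap_{m \geq 1} \Ker\bigl(P^{[m]}\bigr)\, ,\qquad
\Kp := A' \cap \Ker(i^*)\, ,\qquad
\Lp := A' \cap \Ker(i^* + \psi N)\, .
$$

\begin{introthm}\label{Thm2}
\textup{(i)} Both $\Kp$ and $\Lp$ are subalgebras of~$A$, and $\sigma_*$ maps each of them isomorphically onto~$B$. The inverses $\tilde{s}' \colon B \to \Kp$ and $\tilde{s} \colon B \to \Lp$ extend, respectively, to isomorphisms of $\CH(S)$-algebras
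$$
\tilde\gamma,\ \tilde\beta \colon B[t]\langle u\rangle \xrightarrow{\ \sim\ } A
\qquad\text{with}\quad t \mapsto [p_0]\, ,\quad u^{[m]} \mapsto \bigl[C^{[m]}\bigr]\, .
$$
These agree modulo~$\psi$.

\textup{(ii)} Under either isomorphism, $\partial_t^{[m]}$ becomes~$P^{[m]}$. The derivation $\partial_u$ becomes $i^* + \psi P$ under~$\tilde\gamma$, and $(1+\psi u)^{-1}\bigl(i^* + \psi N + \psi(1-t)P\bigr)$ under~$\tilde\beta$.

\textup{(iii)} With $\Kp^{[n]} := \Kp \cap A_n$, we have $\Kp = \bigoplus_n \Kp^{[n]}$ and $\Lp = \bigoplus_n (1+\psi u)^{-n}\, \Kp^{[n]}$.
\end{introthm}

These are Theorems 3.3, 3.4 and~3.6 of~\cite{MP}; in Remark~\ref{final-rems}(i) we check that the maps are the same as theirs. We do not revisit the applications given in the later sections of that paper.
\medskip

\noindent
{\bf The proof, and its relation with earlier work.} Write $t = [p_0]$, and let $\Abar := A/(t-1)$ be the Chow homology of the infinite symmetric power. The transfers combine into a ring homomorphism $\sum z^m P^{[m]} \colon A \to A[z]$ that sends $t$ to $t+z$. Its $z$-linear extension is unipotent, so it is an automorphism of~$A[z]$, and it carries $t-1-z$ to $t-1$. Dividing by these two elements gives $A \cong \Abar[z]$. The projective bundle theorem then identifies $\Abar$ with $B\langle x\rangle$.

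The proof in~\cite{MP}, which is the only other one we know, also passes through~$\Abar$, but it constructs maps \emph{into}~$A$. For this it needs a multiplicative section of $A \to \Abar$. The section comes from a decomposition $A = \Kp[t]\langle u\rangle$ proved by Polishchuk~\cite{Pol}, who computes the commutators of a family of operators $P_{i,j}(a)$ and of their divided powers, and then analyses $A$ as a module over a PD Weyl algebra in two variables. The ring~$\Abar$ is treated in~\cite{MP} by constructing classes $\Gamma$ and~$L^{[m]}$ from universal quotient bundles and proving an inversion formula. Rennemo~\cite{Ren} also uses a Weyl algebra, to obtain an additive version with rational coefficients for locally planar complex curves.

Our proof of Theorem~\ref{Thm1} uses no Weyl algebra, no section and no special classes, and it does not need the injectivity of~$i_*$ (due to Collino~\cite{Col} over a field). The only property of the transfers that requires an argument is their multiplicativity, which \cite{MP} proves in addition to all of the above. Polishchuk's decomposition comes out at the end, as part of Theorem~\ref{Thm2}.

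Several ingredients are taken from earlier work, and we reprove those that we use. The derivation~$\xi$ and the description of $\Abar \otimes \mathbb{Q}$ over a field are due to Kimura and Vistoli~\cite{KV}. The map in our Proposition~\ref{Psi-prop} is the inverse of the one in \cite[Thm.~1.11]{MP}, and its injectivity is \cite[Lemma~1.5]{MP}. The multiplicativity of the transfers is \cite[Cor.~2.3]{MP}; we prove it by the geometric form of the usual double coset argument. The idea of comparing the two embeddings modulo the nilpotent class~$\psi$ is also from~\cite{MP}. Additive splittings by means of transfers go back to Nakaoka and Dold; see~\cite{Dold}. Finally, our change of variables is a form of the classical slice theorem for actions of the additive group; cf.\ \cite[Ch.~I, \S 1]{Miy}.

\subsection{Notation}\label{Notation}
The variety $S$ is connected, the fibres of $C \to S$ are geometrically connected, and products of schemes are taken over~$S$. If $X$ is a disjoint union of smooth projective $S$-schemes, $\CH_*(X/S)$ is the direct sum of the Chow groups of its components. The product $a \times b := \pr_1^*(a) \cap \pr_2^*(b)$ commutes with pull-back and push-forward in each factor. If $X$ is a commutative monoid over~$S$ with addition~$\alpha$, the Pontryagin product is $ab := \alpha_*(a \times b)$, and push-forward along a homomorphism of monoids is a homomorphism of $\CH(S)$-algebras. Intersection products are always written with~$\cap$.

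The PD-polynomial algebra $B\langle x\rangle$ is the free $B$-module on symbols $x^{[k]}$, $k \geq 0$, with $x^{[k]} x^{[l]} = \binom{k+l}{k} x^{[k+l]}$. It has the derivation $\partial_x \colon x^{[k]} \mapsto x^{[k-1]}$, whose kernel is~$B$. On polynomials in~$z$ we have the operators $\partial_z^{[m]} \colon z^k \mapsto \binom{k}{m} z^{k-m}$; for $m \geq 1$ their common kernel consists of the constants.

Apart from basic intersection theory~\cite{Ful}, we use two classical facts; see \cite[\S\S 8.2, 9.3]{BLR}, and \cite{Sch} for a single curve.
\smallskip

(a) The scheme $C^{[n]}$ is smooth and projective of relative dimension~$n$ over~$S$, and it represents relative effective Cartier divisors of degree~$n$. The \'etale divisors form a dense open subset. The map $\alpha_{l,m}$ is finite of degree $\binom{l+m}{m}$; it is flat because its source and target are smooth of the same dimension.
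\smallskip

(b) Let $\LL$ be the Poincar\'e bundle on $C \times J$, trivialised along~$p_0$. For $n \geq 2g$ the sheaf $E_n := \pr_{2,*} \LL(np_0)$ is locally free of rank $n-g+1$, and $\sigma \colon C^{[n]} \to J$ is the bundle of lines in~$E_n$. The universal divisor is the zero scheme of the evaluation map $\OO(-1) \to \LL(np_0)$ on $C \times C^{[n]}$.
\smallskip

In~$A$ we write $t := [p_0] \in A_1$ and $u^{[m]} := [C^{[m]}] \in A_m$, with $u := u^{[1]}$. Multiplication by~$t$ is~$i_*$, and by~(a) we have $u^{[l]} u^{[m]} = \binom{l+m}{m} u^{[l+m]}$.


\section{The Chow homology of the infinite symmetric power}

In this section we show that $\Abar = A/(t-1)$ is a PD-polynomial algebra over~$B$. The isomorphism is a Taylor expansion with respect to~$\xi$.
\bigskip

Let $q \colon A \to \Abar$ be the quotient map. As $t$ acts by~$i_*$, the ring $\Abar$ is the direct limit of the groups~$A_n$ under~$i_*$; it is denoted $\CH_*(\Cinf/S)$ in~\cite{MP}. Since $\sigma_*(t) = 1$, the homomorphism $\sigma_*$ factors through~$\Abar$. Since $[R_n] \cap a = i_* i^*(a)$, we have
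\begin{equation}\label{xi-eq}
\xi = t\, i^* + \psi N\, .
\end{equation}

\begin{lem}\label{xi-lem}
\textup{(i)} The operator $\xi$ is a derivation of~$A$ with $\xi(t) = 0$. Hence it induces a derivation of~$\Abar$.

\textup{(ii)} For $n \geq 2g$, the operator $\xi$ acts on~$A_n$ as $c_1\bigl(\OO(1)\bigr) \cap -$.
\end{lem}

\begin{proof}
The divisor $R_n$ is the restriction of the universal divisor along~$p_0$. Therefore $\alpha_{l,m}^* R_{l+m} = \pr_1^* R_l + \pr_2^* R_m$, and the projection formula gives $\xi(ab) = \xi(a)\, b + a\, \xi(b)$. By adjunction, $i^*(t) = p_0^*[p_0] = -\psi$, so $\xi(t) = 0$ by~\eqref{xi-eq}. For~(ii), restrict the evaluation map of \ref{Notation}(b) along~$p_0$. This gives $[R_n] = c_1\bigl(\OO(1)\bigr) - n\psi$.
\end{proof}

\begin{prop}\label{Psi-prop}
The map
$$
\Psi \colon \Abar \to B\langle x\rangle\, ,\qquad \Psi(a) := \sum_{k \geq 0} \sigma_*\bigl(\xi^k(a)\bigr)\, x^{[k]}\, ,
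$$
is an isomorphism of $\CH(S)$-algebras.
\end{prop}

\begin{proof}
The sum is finite because $\xi$ lowers dimension. The map is $\CH(S)$-linear, and it is a ring homomorphism by the Leibniz formula $\xi^k(ab) = \sum_l \binom{k}{l}\, \xi^l(a)\, \xi^{k-l}(b)$.

Fix an absolute dimension $j \geq 0$, take $n \geq 2g+j$, and put $e := n-g \geq j$. By the projective bundle theorem \cite[Thm.~3.3(b)]{Ful}, the classes $a \in \CH_j(C^{[n]})$ correspond bijectively to the tuples $(b_0,\ldots,b_e)$ with $b_l \in \CH_{j-l}(J)$, via $a = \sum_l \xi^{e-l}(\sigma^* b_l)$. In terms of Segre classes \cite[Prop.~3.1(a)]{Ful},
$$
\sigma_*\bigl(\xi^k(a)\bigr) = b_k + \sum_{l<k} s_{k-l}(E_n) \cap b_l \qquad (0 \leq k \leq e)\, .
$$
This system is unitriangular, and $\CH_{j-k}(J) = 0$ for $k > e$. So for every $n \geq 2g+j$ the map $\Psi \circ q$ is a bijection from $\CH_j(C^{[n]})$ to $\bigoplus_{k \geq 0} \CH_{j-k}(J)\, x^{[k]}$. Now take the limit over~$n$ and the sum over~$j$.
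\end{proof}


\section{Transfers and the Chow homology of $\Cbul$}

In this section we show that the transfers are multiplicative, and we deduce that $A$ is a polynomial ring over~$\Abar$. This completes the proof of Theorem~\ref{Thm1}.
\bigskip

\begin{lem}\label{T-lem}
The map $T \colon A \to A[z]$ given by $T(a) := \sum_{m \geq 0} P^{[m]}(a)\, z^m$ is a homomorphism of $\CH(S)$-algebras, and $T(t) = t+z$.
\end{lem}

\begin{proof}
We have $P^{[0]} = \id$, and $P \colon A_1 \to A_0$ is push-forward to~$S$. So $T$ is the identity on $A_0 = \CH(S)$, and $T(t) = t+z$.

Write $M := \coprod_n C^{[n]}$, with addition $\alpha \colon M^2 \to M$. The Pontryagin ring of $\mathbb{N} \times M$ is~$A[z]$, and $T$ is $\alpha^*$ followed by push-forward along the homomorphism $\deg \times \id \colon M^2 \to \mathbb{N} \times M$. It therefore suffices to show that $\alpha^* \colon A \to \CH_*(M^2/S)$ respects Pontryagin products.

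Let $W := M^2 \times_M M^2$, with projections $f_1, f_2 \colon W \to M^2$. This scheme parametrises divisors with two decompositions $D_1 + D_2 = D'_1 + D'_2$. View $M^4$ as the space of $2 \times 2$ matrices of divisors, and let $\rho, \kappa \colon M^4 \to M^2$ be given by the row sums and the column sums. Thus $\rho = \alpha \times \alpha$, while $\kappa$ is the addition of the monoid~$M^2$. Consider the finite morphism
$$
h := (\rho,\kappa) \colon M^4 \to W\, .
$$
A decomposition of an \'etale divisor is a partition into open and closed subschemes, and two such partitions come from a unique matrix, namely $(D_k \cap D'_l)_{k,l}$. So $h$ is an isomorphism over the dense open subset of \'etale divisors in~$M$. Both $M^4$ and~$W$ are finite and flat over~$M$, so all their generic points lie over this subset. Hence $h_*[M^4] = [W]$.

As $M^2$ is smooth, a class $c$ on~$M^2$ acts on the Chow groups of~$W$ through~$f_1$, and the projection formula \cite[\S 8.1]{Ful} gives $h_* \rho^*(c) = c \cap h_*[M^4] = f_1^*(c)$. By flat base change \cite[Prop.~1.7]{Ful},
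$$
\alpha^* \alpha_*(c) = f_{2,*} f_1^*(c) = f_{2,*} h_* \rho^*(c) = \kappa_* \rho^*(c)\, .
$$
For $c = a \times b$ this reads $\alpha^*(ab) = \kappa_*(\alpha^* a \times \alpha^* b) = \alpha^*(a)\, \alpha^*(b)$.
\end{proof}

\begin{prop}\label{theta-prop}
The map
$$
\theta \colon A \to \Abar[z]\, ,\qquad \theta(a) := \sum_{m \geq 0} q\bigl(P^{[m]}(a)\bigr)\, z^m\, ,
$$
is an isomorphism of $\CH(S)$-algebras, and $\theta(t) = 1+z$.
\end{prop}

\begin{proof}
Extend $T$ to a ring endomorphism $\tau$ of~$A[z]$ by $\tau(z) = z$. Then $\tau - \id$ maps $A_n[z]$ into $\bigoplus_{l<n} A_l[z]$, so it is locally nilpotent and $\tau$ is an automorphism. Since $\tau(t-1-z) = t-1$, it induces an isomorphism
$$
A = A[z]/(t-1-z) \xrightarrow{\ \sim\ } A[z]/(t-1) = \Abar[z]\, .
$$
This is the map~$\theta$, and it sends $t$ to $q(t) + z = 1+z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
The map $\Phi$ is the composition of $\theta \colon A \xrightarrow{\sim} \Abar[z]$ with the isomorphism $\Abar[z] \xrightarrow{\sim} B\langle x\rangle[z]$ given by~$\Psi$ on the coefficients.
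\end{proof}


\section{The two embeddings of $\CH_*(J/S)$}

In this section we prove Theorem~\ref{Thm2}. We first identify $A'$ with~$\Abar$. The two isomorphisms then come from Taylor expansion with respect to two derivations of~$A'$.
\bigskip

\begin{lem}\label{Aprime-lem}
\textup{(i)} The subgroup $A'$ is a subalgebra containing all~$u^{[m]}$, and $q \colon A' \to \Abar$ is an isomorphism. The ring $A$ is the polynomial ring~$A'[t]$, and $P^{[m]} = \partial_t^{[m]}$.

\textup{(ii)} The operators $i^*$ and $N$ are derivations of~$A$ that preserve~$A'$.
\end{lem}

\begin{proof}
(i) By flat base change, $P^{[l]} P^{[m]}$ acts on~$A_n$ by pull-back to $C^{[m]} \times C^{[l]} \times C^{[n-l-m]}$ followed by push-forward to the last factor. Both morphisms factor through $\alpha_{m,l} \times \id$, which is finite and flat of degree $\binom{l+m}{m}$. Hence $P^{[l]} P^{[m]} = \binom{l+m}{m} P^{[l+m]}$, and so $\theta \circ P^{[m]} = \partial_z^{[m]} \circ \theta$. It follows that $\theta$ identifies $A'$ with the constants $\Abar \subset \Abar[z]$. As $\theta = q$ on~$A'$ and $\theta(t) = 1+z$, it only remains to see that $u^{[m]} \in A'$. This holds because for $l \geq 1$ the class $P^{[l]}(u^{[m]})$ has relative dimension~$m$ and lives on~$C^{[m-l]}$.

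(ii) The assertion for~$N$ holds because $A = \bigoplus A_n$ is a graded ring and the $P^{[m]}$ are homogeneous. By~\eqref{xi-eq} and Lemma~\ref{xi-lem}, $t\, i^*$ is then a derivation. By~(i), $t$ is not a zero divisor, so $i^*$ is a derivation. Finally, $\alpha \circ (\id \times i) = i \circ \alpha$, and $i^* \pr_{2,*} = \pr_{2,*} (\id \times i)^*$ by \cite[Thm.~6.2]{Ful}. So $i^*$ commutes with every~$P^{[m]}$.
\end{proof}

For $\CH(S)$-linear maps $f, f' \colon V \to V'$, write $f \equiv f'$ if $f - f'$ takes values in~$\psi V'$.

\begin{lem}\label{nilp-lem}
If $f \equiv f'$ and $f$ is bijective, then $f'$ is bijective.
\end{lem}

\begin{proof}
The endomorphism $f^{-1} f' - \id$ maps $V$ into~$\psi V$. It is nilpotent because $\psi$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
We treat both cases at once. For $\lambda \in \{0,\psi\}$ consider the derivation $\delta_\lambda := i^* + \lambda N$, and let $H_\lambda$ be its kernel on~$A'$. Thus $H_0 = \Kp$ and $H_\psi = \Lp$. From $i^*(t) = -\psi$ and $i^*(u^{[m]}) = u^{[m-1]}$ we get
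\begin{equation}\label{delta-eq}
\delta_\lambda(t) = \lambda t - \psi\, ,\qquad \delta_\lambda\bigl(u^{[m]}\bigr) = (1+\lambda u)\, u^{[m-1]}\, .
\end{equation}

(i) Since $\delta_\lambda$ lowers dimension, we have, as in Proposition~\ref{Psi-prop}, a homomorphism
$$
\Psi_\lambda \colon A' \to B\langle x\rangle\, ,\qquad \Psi_\lambda(a) := \sum_{k \geq 0} \sigma_*\bigl(\delta_\lambda^k(a)\bigr)\, x^{[k]}\, .
$$
By~\eqref{xi-eq} we have $q \circ \delta_\psi = \xi \circ q$. So $\Psi_\psi = \Psi \circ q|_{A'}$, which is an isomorphism. As $\Psi_0 \equiv \Psi_\psi$, Lemma~\ref{nilp-lem} shows that $\Psi_0$ is an isomorphism too. Now $\Psi_\lambda \circ \delta_\lambda = \partial_x \circ \Psi_\lambda$, so $\Psi_\lambda$ maps $H_\lambda$ isomorphically onto $\Ker(\partial_x) = B$. On~$H_\lambda$ it equals~$\sigma_*$. This proves the first assertion.

Extend the inverse map $B \to H_\lambda$ to a homomorphism $\gamma_\lambda \colon B\langle u\rangle \to A'$ by $u^{[m]} \mapsto [C^{[m]}]$. Then $\Psi_\lambda \gamma_\lambda \colon B\langle u\rangle \to B\langle x\rangle$ is the $B$-linear map with $u^{[m]} \mapsto \Psi_\lambda\bigl([C^{[m]}]\bigr)$. For $\lambda = 0$ it is bijective, because
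$$
\Psi_0\bigl([C^{[m]}]\bigr) = x^{[m]} + \sum_{k<m} \sigma_*\bigl[C^{[m-k]}\bigr]\, x^{[k]}\, .
$$
Further, $\Psi_\psi \gamma_\psi \equiv \Psi_0 \gamma_0$, so it is also bijective for $\lambda = \psi$. Hence $\gamma_0$ and~$\gamma_\psi$ are isomorphisms, and $\gamma_0 \equiv \gamma_\psi$. Since $A = A'[t]$, adjoining~$t$ turns them into the required isomorphisms $\tilde\gamma$ and~$\tilde\beta$.

(ii) The assertion about $\partial_t^{[m]}$ is Lemma~\ref{Aprime-lem}(i). By~\eqref{delta-eq}, the derivation $\delta_\lambda + (\psi - \lambda t) P$ kills $H_\lambda$ and~$t$, and it sends $u^{[m]}$ to $(1+\lambda u)\, u^{[m-1]}$. On $A = H_\lambda[t]\langle u\rangle$ it therefore equals $(1+\lambda u)\, \partial_u$. The factor $1 + \lambda u$ is a unit of~$A'$, as $\lambda$ is nilpotent.

(iii) The operators defining $\Kp$ are homogeneous, so $\Kp = \bigoplus_n \Kp^{[n]}$. Put $v := 1 + \psi u$. Then $\delta_\psi(v) = \psi v$ by~\eqref{delta-eq}, and $\delta_\psi(a) = n\psi a$ for $a \in \Kp^{[n]}$. So $v^{-n} a \in \Lp$, and $a \mapsto v^{-n} a$ defines a $\CH(S)$-linear map $\mu \colon \Kp \to \Lp$. We have $\sigma_* \circ \mu \equiv \sigma_*|_{\Kp}$, so $\mu$ is bijective by~(i) and Lemma~\ref{nilp-lem}.
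\end{proof}

\begin{rems}\label{final-rems}
(i) Our $\Kp$ and $\tilde\gamma$ are defined exactly as in~\cite{MP}. The isomorphism $\tilde\beta$ is defined there by lifting to~$A'$ the map $s \colon B \to \Abar$, $y \mapsto \sigma^*(y) \cap \Gamma$, where $\Gamma \in \Abar$ is characterised by $\xi(\Gamma) = 0$ and $\sigma_*(\Gamma) = [J]$. By Proposition~\ref{Psi-prop} there is exactly one such class, namely $\Psi^{-1}([J])$, and the projection formula gives $\Psi\bigl(s(y)\bigr) = y$. Since also $\Psi\bigl(q\tilde{s}(y)\bigr) = \Psi_\psi\bigl(\tilde{s}(y)\bigr) = y$, we have $q \circ \tilde{s} = s$. By Lemma~\ref{Aprime-lem}(i), $\tilde{s}$ is the only lifting of~$s$ with values in~$A'$. So our $\tilde\beta$ is theirs, and $q \circ \gamma_\psi \colon B\langle u\rangle \xrightarrow{\sim} \Abar$ is the isomorphism of \cite[Thm.~3]{MP}.

(ii) The transfers preserve dimension, while $\xi$ and~$\delta_\lambda$ lower it by one. Hence $\Phi$, $\tilde\beta$ and~$\tilde\gamma$ respect the grading by relative dimension over~$S$, if $z$ and~$t$ have degree~$0$ and $x^{[m]}$ and~$u^{[m]}$ have degree~$m$.

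(iii) If $g > 0$ and $\psi$ is not torsion, then $\tilde\beta \neq \tilde\gamma$. Indeed, the part of~$\Kp$ of relative dimension~$g$ is infinite cyclic, so its generator $a = \tilde{s}'([J])$ lies in a single~$\Kp^{[n]}$, with $n \geq g$. Then $\sigma_* \delta_\psi(a) = n\psi\, [J]$, whose restriction to the zero section is $n\psi \neq 0$. So $a \notin \Lp$.
\end{rems}


\end{document}
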